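\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\pa}{\mathord{\S}}
\newcommand{\fm}{\multimap}
\newcommand{\fli}{\Rightarrow}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Const}{\mathsf{Const}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\ \mbox{\small #1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{problem}{Problem}

\title{Polynomial time typing of system F terms\\
in Dual Light Affine Logic via levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atassi, Baillot and Terui showed that typability of a system F term in
Dual Light Affine Logic (DLAL) is decidable in polynomial time. We give
a simpler proof. Each subterm is labelled with the number of boxes around
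it and with its type as seen from outside these boxes. The modal rules
then leave no trace in the term, and the correct nesting of boxes comes
down to one inequality: a variable is never free in a subterm of lower
level than its binder. No intermediate calculus is needed. The time bound
is polynomial in the size of the written term, even when the types of its
subterms are exponentially larger.
\end{abstract}

\section{Introduction}

Implicit computational complexity looks for programming disciplines under
which every accepted program respects a given resource bound. Such a
discipline is much easier to use when the annotations it requires can be
found by a machine.

\textbf{Light logics.} Light linear logic \cite{Gir98} obtains polynomial
bounds by confining duplication with modalities. Baillot and Terui derived
from it the type system DLAL \cite{BT04}. It represents all Ptime
functions, and terms with derivations of a fixed depth normalize in
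polynomially many $\beta$-steps. A DLAL typing thus serves as a complexity
certificate for an ordinary lambda-term.

\textbf{Inference.} Atassi, Baillot and Terui proved that the existence of
such a typing for a system F term can be decided in polynomial time
\cite{ABT06,ABT07}. The obstacle is that the rules for the modality $\pa$
are invisible in the term, and that one of them performs a substitution.
Their proof makes these rules visible in a calculus of pseudo-terms, with
constructs for the opening and closing doors of boxes. It normalizes the
sequences of doors, imposes bracketing conditions on the words of doors
read along paths, and matches the doors to recover the boxes. The
conditions are then restated for parameterized pseudo-terms and turned
into constraints.

We prove the same theorem without doors. A subterm that has type $A$ inside
$k$ boxes is given the \emph{level} $k$ and the type $\pa^kA$. This type
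does not change when the border of a box is crossed, so there is just one
local typing rule for each constructor of system F. A single comparison of
levels, the same for term and type variables, replaces the three bracketing
conditions and the $\La$-scope condition of \cite{ABT06}. Derivations are
rebuilt by two operations: cutting off a subterm of level $0$, and
subtracting $1$ from all levels. Since the conditions already speak about
integers, they can be read directly as constraints. The only external
result we use is that linear programming is in Ptime.

\textbf{Related work.} The closest proof is that of \cite{ABT06}, given in
full in \cite{ABT07}. It builds on the treatment of Elementary Affine Logic
in \cite{BT05}. Our levels correspond to the sums of doors in those papers,
our Bang condition is theirs expressed with levels, and our cutting step is
a one-subterm version of their Boxing lemma. Our solver is also theirs:
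free decorations and the least boolean solution are used as in
\cite{ABT06}, and the scaling of rational solutions as in \cite{BT05}.
What is new here is the characterization of Section~\ref{s-char} with its
short proof, and the use of sharing in Lemma~\ref{l-size}.

Indexing by levels is an old idea. It appears in 2-sequent calculi
\cite{GMM98}, in temporal lambda-calculus \cite{Dav96}, and in the
stratified terms of \cite{BT04}. Baillot and Mazza \cite{BM10} single out
the placement of $\pa$-boxes as a large part of the work of inference, and
use levels to define a more liberal logic without these boxes. We keep
DLAL unchanged. Comparing shared expressions without unfolding them is a
standard technique \cite{PW78,CAS19}.

\textbf{Notations.} A \emph{node} of a term is an occurrence of a subterm.
It is \emph{inner} if it is not a variable. Terms and types are taken up
to renaming, and bound variables are named apart from each other and from
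free ones. Substitution never captures a term or type variable.

\section{From system F to DLAL}

The types and terms of system F are
\[
T,U ::= \al \mid T\to U \mid \forall\al.T,
\qquad
M,N,P,Q ::= x^T \mid \la x^T.M \mid (M)N \mid \La\al.M \mid (M)U .
\]
All terms are well typed. In particular, in $\La\al.M$ the variable $\al$
is not free in the type of a free term variable of $M$ (the
\emph{eigenvariable condition}). The size $|M|$ is the length of $M$ as
written in this grammar. The free variables of a term include the type
variables free in its annotations $T$ and $U$. By induction, a type
variable that is free in the type of $M$ is free in $M$.

The types of DLAL are
\[
A,B,C ::= \al \mid A\fm B \mid A\fli B \mid \pa A \mid \forall\al.A .
\]
The erasure $A^-$ deletes every $\pa$ and turns both arrows into $\to$.
We call $A$ a \emph{decoration} of $A^-$. In a judgement
$\Gamma;\Delta\vdash M:C$, the contexts $\Gamma$ (non-linear) and $\Delta$
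(linear) consist of declarations $x^T:A$ with $A^-=T$. Figure~\ref{f-rules}
recalls the rules \cite{ABT06,ABT07}. No variable is declared twice in a
judgement, and $\pa\Delta$ puts a $\pa$ in front of each type of $\Delta$.
A \emph{box} is a subderivation ending in the premise of ($\pa$\,i) or in
the right premise of ($\fli$\,e).

\begin{figure}[ht]
\[
\begin{array}{c@{\qquad}c}
\multicolumn{2}{c}{\rl{(Id)}{}{;x:A\vdash x:A}}\\[3ex]
\rl{($\fm$\,i)}{\Gamma;x:A,\Delta\vdash M:B}
   {\Gamma;\Delta\vdash\la x.M:A\fm B}&
\rl{($\fm$\,e)}{\Gamma_1;\Delta_1\vdash M:A\fm B\quad
                \Gamma_2;\Delta_2\vdash N:A}
   {\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash(M)N:B}\\[3ex]
\rl{($\fli$\,i)}{x:A,\Gamma;\Delta\vdash M:B}
   {\Gamma;\Delta\vdash\la x.M:A\fli B}&
\rl{($\fli$\,e)}{\Gamma;\Delta\vdash M:A\fli B\qquad ;z:C\vdash N:A}
   {\Gamma,z:C;\Delta\vdash(M)N:B}\\[3ex]
\rl{(Weak)}{\Gamma_1;\Delta_1\vdash M:A}
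   {\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash M:A}&
\rl{(Cntr)}{x_1:A,x_2:A,\Gamma;\Delta\vdash M:B}
   {x:A,\Gamma;\Delta\vdash M[x/x_1,x/x_2]:B}\\[3ex]
\rl{($\pa$\,i)}{;\Gamma,\Delta\vdash M:A}
   {\Gamma;\pa\Delta\vdash M:\pa A}&
\rl{($\pa$\,e)}{\Gamma_1;\Delta_1\vdash N:\pa A\quad
                \Gamma_2;x:\pa A,\Delta_2\vdash M:B}
   {\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash M[N/x]:B}\\[3ex]
\rl{($\forall$\,i)}{\Gamma;\Delta\vdash M:A}
   {\Gamma;\Delta\vdash\La\al.M:\forall\al.A}&
\rl{($\forall$\,e)}{\Gamma;\Delta\vdash M:\forall\al.A}
   {\Gamma;\Delta\vdash(M)B^-:A[B/\al]}
\end{array}
\]
\caption{The rules of DLAL. In ($\fli$\,e) the declaration $z:C$ is
optional. In ($\forall$\,i), $\al$ is not free in $\Gamma,\Delta$.}
\label{f-rules}
\end{figure}

\begin{problem}[DLAL typing]
Given a system F term $M$ of type $T$, decide whether $\vdash M:A$ is
derivable in DLAL for some decoration $A$ of $T$.
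\end{problem}

\section{Characterizing DLAL typability}\label{s-char}

\subsection{Labellings}

To treat both arrows at once we write
\[
A\to_0B \ \mbox{ for }\ A\fm B,
\qquad\qquad
(\pa A)\to_1B \ \mbox{ for }\ A\fli B .
\]
Thus $A\to_1B$ is defined only when $A$ begins with $\pa$. Every DLAL type
is uniquely of the form $\pa^kH$, where $H$ is $\al$, $A\to_bB$ or
$\forall\al.A$.

A \emph{labelling} of a term $M$ gives
\begin{itemize}
\item to each term variable, free or bound, a \emph{mode} in $\{0,1\}$ and
a decoration of its type;
\item to each inner node, a \emph{level} in $\mathbb N$ and a decoration of
its type.
\end{itemize}
From now on the type of a node or variable means this decoration, and a
leaf has the type of its variable. The level of a term or type variable is
the level of its binder, or $0$ if it is free in $M$.

A labelling of $M$ is a labelling \emph{of the judgement}
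$\Gamma;\Delta\vdash M:C$ if the root has type $C$ and each free term
variable $x$ of $M$ is declared in one of two ways: either $x:A$ is in
$\Delta$, and $x$ has mode $0$ and type $A$; or $x:A$ is in $\Gamma$, and
$x$ has mode $1$ and type $\pa A$.

\subsection{Local typing condition}

The \emph{local typing condition} asks that every inner node, of level $k$
say, be an instance of its line in the following table.
\[
\begin{array}{l|ll|l|l}
\mbox{node}&\multicolumn{2}{l|}{\mbox{types of its parts}}
 &\mbox{its type}&\mbox{proviso}\\ \hline
\la x.P & x:\pa^kA & P:\pa^kB & \pa^k(A\to_bB) & x \mbox{ has mode } b\\
(P)Q & P:\pa^k(A\to_bB) & Q:\pa^kA & \pa^kB &\\
\La\al.P & P:\pa^kA & & \pa^k\forall\al.A &\\
(P)U & P:\pa^k\forall\al.A & & \pa^kA[B/\al] & B^-=U
\end{array}
\]
An application $(P)Q$ is \emph{non-linear} when $b=1$. Note that
\begin{equation}\label{e-par}
\mbox{a node of positive level and all its parts have types beginning
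with }\pa .
\end{equation}

\subsection{Boxing conditions}

A labelling is \emph{valid} if it satisfies the local typing condition and
the following three.

\medskip\noindent
\textbf{Linearity condition.} A term variable of mode $0$ occurs at most
once.

\medskip\noindent
\textbf{Scope condition.} If a term or type variable is free in an inner
node, its level is at most the level of that node.

\medskip\noindent
\textbf{Bang condition.} Let $(P)Q$ be a non-linear application of level
$k$. Then all inner nodes of $Q$ have level greater than $k$. Moreover $Q$
has at most one occurrence of a free term variable, and this variable, if
present, has mode $1$ and level $k$.

\medskip
For instance, the numeral $\la f.\la x.(f)(f)x$ has a valid labelling with
type $(\al\fm\al)\fli\pa(\al\fm\al)$. Give $f$ mode $1$ and type
$\pa(\al\fm\al)$, give $x$ mode $0$ and type $\pa\al$, and put the root at
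level $0$ and the other inner nodes at level $1$. On the other hand,
\[
\la f.\la x.(f)x:(\pa\al\fm\pa\beta)\fm\pa(\al\fm\beta)
\qquad\mbox{and}\qquad
\la x.\La\al.(x)\al:(\forall\al.\pa\al)\fm\pa\forall\al.\al
\]
are locally typed but violate the Scope condition. In each case the second
binder has level $1$, and its variable is free in an application of
level $0$.

\subsection{Correctness of the conditions}

Call a labelling \emph{positive} if all its inner nodes have positive
level. The next lemma describes how to put on or take off a box.

\begin{lem}[Shift]\label{l-shift}
Suppose that no free term variable occurs twice in $M$. Then
$;\Gamma,\Delta\vdash M:A$ has a valid labelling if and only if
$\Gamma;\pa\Delta\vdash M:\pa A$ has a positive valid labelling. The second
can be obtained from the first by raising the level of each inner node by
$1$, and the first from the second by lowering it by $1$.
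\end{lem}

\begin{proof}
Along with the change of levels, add or remove one $\pa$ in front of the
type of every node and term variable, and give the free variables the modes
that the new judgement prescribes. Removal is possible by \eqref{e-par} and
the form of the second judgement. Local typing is preserved because the
table is uniform in $k$. Linearity holds for free variables by hypothesis,
and is unchanged for bound ones.

The levels of inner nodes and of bound variables all move together. So, for
Scope and Bang, only the free variables of $M$ need attention. They have
level $0$, hence satisfy Scope. By the Bang condition for the labelling we
start from, no free term variable of $M$ lies in the argument of a
non-linear application: in the first labelling its mode is $0$, and in the
second its level is below that of the application. So Bang is preserved.
\end{proof}

\begin{prop}\label{p-nec}
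Every derivable judgement has a valid labelling.
\end{prop}

The proof follows the derivation, raising levels at each box. For the
converse, we use the rule for the root if the root has level $0$, remove a
box if the labelling is positive, and otherwise cut off a topmost node of
level $0$ by ($\pa$\,e). Both inductions are written out in
Appendix~\ref{s-proofs}.

\begin{theo}\label{t-char}
A judgement is derivable in DLAL if and only if it has a valid labelling.
\end{theo}

\section{Parameterization and constraints}

\subsection{Parameterized types}

We replace the numbers in a labelling by integer and boolean parameters.
The \emph{p-types} are
\[
S ::= \pa^eH,\qquad\qquad H ::= \al \mid S\to_bS \mid \forall\al.S ,
\]
where $b$ is a boolean parameter and the \emph{exponent} $e$ is a linear
form in the integer parameters, with integer coefficients and no constant
term. We read $\pa^e\pa^{e'}H$ as $\pa^{e+e'}H$, also when performing a
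substitution $S[S'/\al]$.

An \emph{instantiation} $\phi$ gives values to the parameters. It is
\emph{admissible} for $S$ if it satisfies $e\ge0$ for each exponent of $S$,
and the implication $b\supset e\ge1$ for each arrow $\pa^eH\to_bS'$ in $S$.
Then $\phi(S)$ is a DLAL type. Substitution preserves admissibility and
commutes with $\phi$.

The \emph{free decoration} of a system F type $T$ is the p-type with
erasure $T$ that has a fresh parameter as each exponent and on each arrow.
Its admissible instances are exactly the decorations of $T$. If $S$ and
$S'$ have the same erasure, $S=S'$ stands for the equations between their
exponents, and between their boolean parameters, at corresponding
positions. An admissible $\phi$ satisfies these if and only if
$\phi(S)=\phi(S')$.

\subsection{Local typing and boxing constraints}

Fix a term $M$. Take a boolean parameter $b_x$ and a free decoration $S_x$
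for each term variable $x$, a free decoration $S_U$ for each occurrence of
a type argument $U$, and an integer parameter $k_v$ for each inner node
$v$. For a term or type variable $\xi$, let $k_\xi$ be the parameter of its
binder, or $0$ if $\xi$ is free in $M$. A leaf $x$ has p-type $S_x$. The
p-type $S_v$ of an inner node is computed from the leaves up, with $k=k_v$:
\[
\begin{array}{l|l|l|l}
v & \mbox{form of }S_P & S_v & \mbox{equations}\\ \hline
\la x.P & & \pa^k(\pa^{-k}S_x\to_{b_x}\pa^{-k}S_P) &\\
(P)Q & \pa^e(S\to_bS') & \pa^eS' & e=k,\quad S_Q=\pa^eS\\
\La\al.P & & \pa^k\forall\al.\pa^{-k}S_P &\\
(P)U & \pa^e\forall\al.S & \pa^eS[S_U/\al] & e=k
\end{array}
\]
Each $S_v$ erases to the system F type of $v$. Hence $S_P$ always has the
indicated form, and the equation on $S_Q$ makes sense. The set $\Const(M)$
consists of:
\begin{itemize}
\item[(i)] the equations of the table, the inequations $k_v\ge0$, the
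admissibility constraints of all $S_x$, $S_U$ and $S_v$, and
$b_x\supset e\ge1$ for each free $x$ with $S_x=\pa^eH$;
\item[(ii)] $b_x$, for each $x$ that occurs more than once;
\item[(iii)] $k_v-k_\xi\ge0$, whenever $\xi$ is free in the inner node $v$;
\item[(iv)] for each application $v=(P)Q$, with $b$ as in the table:
 \begin{itemize}
 \item $b\supset k_w-k_v\ge1$ for each inner node $w$ of $Q$,
 \item $b\supset b_z$ and $b\supset k_z=k_v$, if $Q$ has exactly one
  occurrence of a free term variable $z$,
 \item $b\supset0\ge1$, if $Q$ has several occurrences of free term
  variables.
 \end{itemize}
\end{itemize}

\begin{prop}\label{p-const}
Each solution of $\Const(M)$ determines a valid labelling of a judgement
with subject $M$, and every such labelling arises from a solution.
\end{prop}

\begin{proof}
A solution $\phi$ gives modes $\phi(b_x)$, levels $\phi(k_v)$, and types
$\phi(S_x)$ and $\phi(S_v)$. By (i), each line of the table above
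instantiates to the corresponding line of the local typing condition. Also
by (i), the type of a free variable of mode $1$ begins with $\pa$, so the
contexts of a judgement can be read off. Items (ii), (iii) and (iv) are the
Linearity, Scope and Bang conditions.

Conversely, take a valid labelling of a judgement. Choose $\phi$ so as to
give its modes, its levels, the types of its variables, and at each node
$(P)U$ the type $B$ used by the local typing condition. This is possible
because the parameters involved are distinct. Comparing the two tables, by
induction from the leaves, $\phi$ is admissible for $S_v$, $\phi(S_v)$ is
the type of $v$, and the equations hold. The other constraints hold as
before.
\end{proof}

\subsection{Size of the constraints}

The next lemma is immediate if the types of all subterms are counted in the
size of $M$. Our definition does not count them, and they can be
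exponentially long: consider $M_0=\la x^{\al_0}.x$ and
$M_{i+1}=(\La\al_i.M_i)(\al_{i+1}\to\al_{i+1})$.

\begin{lem}\label{l-size}
$\Const(M)$ can be computed in time polynomial in $|M|$.
\end{lem}

\begin{proof}
Store each p-type as an acyclic graph, with connectives and variables on
the vertices and exponents on the edges, including one edge that enters the
root. Give distinct new names to all binders written in $M$, including the
$\forall$'s of annotations. Each written $x^T$ uses a copy of $S_x$ with the
bound names of that occurrence of $T$.

By induction, $S_v$ binds only names bound in the text of $v$, and never
binds a name twice on a branch. So at a node $(P)U$ the substitution
$S[S_U/\al]$ needs no renaming and applies to every leaf $\al$ of $S$. We
perform it by adding \emph{one} copy of $S_U$ and redirecting to it each
edge that enters a leaf $\al$, adding the top exponent of $S_U$ to the
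exponent of that edge. The other lines of the table add at most one vertex
and one copy of $S_x$. Hence $S_v$ has at most $|v|$ vertices. Each new
exponent is a signed sum of at most three earlier exponents or parameters,
so coefficients have $O(|M|)$ bits.

The admissibility constraints are read off the edges. To list the equations
of $S=S'$, explore the pairs of vertices reached from the two roots by a
common path, visiting each pair once. There are at most $|M|^2$ pairs, and
each contributes at most three equations. The remaining constraints number
$O(|M|^2)$ and are read off the term.
\end{proof}

\section{Solving the constraints}

Split each integer equation into two inequations and each boolean equation
into two implications. Every constraint then has the form $K$ or
$b\supset K$, where $K$ is a boolean parameter, an inequation $e\ge0$, or an
inequation $e\ge1$.

We use Khachiyan's theorem \cite{Kha79,Sch86}: given a finite system of
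linear inequations with integer coefficients in binary, one can decide in
polynomial time whether it has a rational solution, and find one if so.

\begin{lem}\label{l-solve}
Given a finite set of constraints of this form, one can decide in
polynomial time whether it has a solution, and find one if so.
\end{lem}

\begin{proof}
Call a boolean parameter \emph{forced} if it can be reached from an
unconditional constraint $b$ along implications $b'\supset b''$. Let $L$
consist of the unconditional inequations and of those guarded by a forced
parameter. Every solution makes the forced parameters true, and so
satisfies $L$. Conversely, an integer solution of $L$ becomes a solution of
the whole set when exactly the forced parameters are made true.

The forms $e$ have no constant term, so the solutions of $L$ are closed
under multiplication by positive integers. It therefore suffices to look
for a rational solution of $L$ and to clear its denominators.
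\end{proof}

\begin{theo}[Main theorem]
For a system F term $M$ of type $T$, one can decide in time polynomial in
$|M|$ whether $\vdash M:A$ is derivable in DLAL for some decoration $A$ of
$T$. The same holds for derivability of $\Gamma;\Delta\vdash M:A$ for some
$\Gamma$, $\Delta$ and $A$.
\end{theo}

\begin{proof}
By Theorem~\ref{t-char} and Proposition~\ref{p-const}, some judgement with
subject $M$ is derivable if and only if $\Const(M)$ has a solution. Its
contexts can be taken empty exactly when $M$ has no free term variable.
Lemmas~\ref{l-size} and~\ref{l-solve} give the time bound.
\end{proof}

When a typing exists the algorithm also returns one, as a graph with
exponents in binary. The solutions of $\Const(M)$ describe all the typings
of $M$, up to unused declarations.

\appendix
\section{Proofs}\label{s-proofs}

\begin{proof}[Proof of Proposition~\ref{p-nec}]
By induction on the derivation, starting from valid labellings of the
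premises.

The cases (Id) and (Weak) are immediate. The rule (Cntr) identifies two
variables of mode $1$ with the same type and level. This does not affect
Bang, which counts occurrences. The case ($\pa$\,i) is
Lemma~\ref{l-shift}, whose hypothesis holds by Linearity.

For ($\fm$\,i), ($\fli$\,i), ($\fm$\,e), ($\forall$\,i) and
($\forall$\,e), give the new root level $0$. The rule is then a line of the
local typing table with $k=0$. A variable that becomes bound keeps its
level $0$, and all variables free in the root have level $0$. Linearity is
preserved because two premises have no declared variable in common.

For ($\fli$\,e), first use Lemma~\ref{l-shift} to turn the labelling of the
right premise into a positive one of $z:C;\ \vdash N:\pa A$. Then add a
root of level $0$ as before. Bang holds at the root, since $z$ has mode $1$
and level $0$ and occurs at most once.

For ($\pa$\,e), we may assume that $x$ occurs in $M$. It has mode $0$, so it
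occurs once, and by Bang it lies in no argument of a non-linear
application. Replace it by the labelled term $N$, which has the same type.
Local typing and Linearity are preserved. So is Bang, because the arguments
of non-linear applications are unchanged. Since nothing is captured, the
variables that become free in a node of $M$ have level $0$, and Scope is
preserved too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-char}]
One direction is Proposition~\ref{p-nec}. For the other, take a valid
labelling of $\Gamma;\Delta\vdash M:C$. We use induction on its
\emph{weight}, the number of inner nodes plus the sum of their levels.

We may assume that each declared variable occurs exactly once in $M$.
Indeed, unused declarations can be restored by (Weak). A repeated free
variable is in $\Gamma$ by Linearity, so its occurrences can be named apart
and later identified by (Cntr). Neither step changes validity or weight.

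We shall use the following observation. If all free variables of a subterm
$N$ have level $0$, the labelling restricts to a valid labelling of a
judgement for $N$, whose contexts are given by the modes and types of these
variables. There are four cases.

\smallskip\noindent
\emph{1. $M$ is a variable.} The judgement is $;x:A\vdash x:A$ or
$x:A;\ \vdash x:\pa A$. Use (Id), followed in the second case by
($\pa$\,i).

\smallskip\noindent
\emph{2. The root is an inner node of level $0$.} The observation applies
to its children, which have smaller weight. Suppose first that $M$ is not a
non-linear application. Then its line of the table, with $k=0$, is one of
the rules ($\fm$\,i), ($\fli$\,i), ($\fm$\,e), ($\forall$\,i),
($\forall$\,e), and the induction hypothesis supplies the premises. Since
each declared variable occurs exactly once, the contexts split as
($\fm$\,e) requires, and the proviso of ($\forall$\,i) follows from the
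eigenvariable condition.

If $M=(P)Q$ is non-linear, then $P$ has a type $A\fli C$. By Bang, $Q$
carries a positive labelling of $z:B;\ \vdash Q:\pa A$, where $z$ occurs
once or is absent. Lemma~\ref{l-shift} gives a valid labelling of
$;z:B\vdash Q:A$ of no greater weight. Apply the induction hypothesis to
this judgement and to $P$, and conclude by ($\fli$\,e).

\smallskip\noindent
\emph{3. $M$ is not a variable and the labelling is positive.} By
\eqref{e-par} we have $C=\pa A$ and $\Delta=\pa\Delta'$.
Lemma~\ref{l-shift} gives a valid labelling of
$;\Gamma,\Delta'\vdash M:A$ of smaller weight. Conclude by the induction
hypothesis and ($\pa$\,i).

\smallskip\noindent
\emph{4. The root has positive level and some inner node has level $0$.}
Choose such a node $N$ nearest to the root. Its proper ancestors have
positive level. So its type is of the form $\pa A$ by \eqref{e-par}, and by
Scope no ancestor binds a term or type variable free in $N$. In particular
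the observation applies to $N$.

Replace $N$ by a fresh variable $y$ of mode $0$ and type $\pa A$, and call
the result $M'$. The free type variables of $A$ are free in $N$, hence are
bound by no ancestor. Thus $M'$ satisfies the eigenvariable condition, and
$M=M'[N/y]$ without capture. The labelling of $M'$ is valid. Local typing
and Linearity are clear. Scope holds because $y$ and the variables of its
type have level $0$. Bang holds because $N$, an inner node of level $0$,
lay in no argument of a non-linear application, so these arguments are
unchanged.

Splitting the contexts between $N$ and $M'$, we obtain valid labellings of
\[
\Gamma_1;\Delta_1\vdash N:\pa A
\qquad\mbox{and}\qquad
\Gamma_2;y:\pa A,\Delta_2\vdash M':C .
\]
Both have smaller weight, as the first lacks the root of $M$ and the second
lacks the root of $N$. Conclude by the induction hypothesis and
($\pa$\,e).
\end{proof}

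\end{document}
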